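# Euler–Mahonian pairs of excedance type: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that $(g\mathrm{exc}_\ell,g\mathrm{den}_h)$ is $(g+\ell-1)$-Euler–Mahonian on permutations when $h\le g+\ell$. Huang, Wen and Yan extended this to words. We replace these sufficient conditions by a necessary and sufficient one, valid for a much larger class of pairs. Let $X(w)=\sum_i f_i(w_i)$ be an integer statistic on the rearrangements of a multiset of size $n$. Let $D$ be a Mahonian statistic that stays Mahonian, up to a shift, when any suffix is fixed. We prove that $\operatorname{Cov}(X,D)\le \frac n2\operatorname{Var}X$, and that $(X,D)$ is $r$-Euler–Mahonian if and only if $X$ is $r$-Eulerian and equality holds. We then find all such partners $X$ of every Denert-type statistic. This gives the exact range of $h$ for every multiset, and a new $r$-Eulerian partner of Denert's original statistic. We also refine the Huang–Wen–Yan theorem by weak right-to-left minima.

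## 1. Introduction

### 1.1. Notation

Fix a multiset $M=\{1^{m_1},\dots,k^{m_k}\}$ of size $n$, with all $m_v\ge1$. Let $x_1\le\dots\le x_n$ be its elements and $\mathfrak S_M$ the set of its rearrangements. For $M=[n]$ we write $\mathfrak S_n$. The symbol $\sim$ denotes equidistribution, and $\chi$ denotes the indicator of a statement. Expectations refer to a uniform $w\in\mathfrak S_M$. For $z\in\mathbb Z$ put

$$[z]_q=\frac{1-q^z}{1-q},\quad \binom zm_q=\frac{[z]_q\cdots[z-m+1]_q}{[m]_q!},\quad (t;q)_{n+1}=\prod_{i=0}^n(1-tq^i),\quad Q(M)=\frac{[n]_q!}{\prod_v[m_v]_q!}.$$

A statistic is *Mahonian* if its generating function is $Q(M)$.

A *threshold map* is a map $\phi:[k]\to[k]$ with $\phi(v)\ge v$ for all $v$. Put

$$\mathrm{des}^\phi(w)=\#\{i:w_i>\phi(w_{i+1})\},\qquad \mathrm{maj}^\phi(w)=\sum_{i:\,w_i>\phi(w_{i+1})}i+\#\{i<j:w_j<w_i\le\phi(w_j)\}.$$

For $g,\ell\ge1$, let $\phi_{g,\ell}(v)=k$ if $v<\ell$, and $\phi_{g,\ell}(v)=\min(k,v+g-1)$ otherwise. This map gives the pair $(g\mathrm{des}_\ell,g\mathrm{maj}_\ell)$. The map $\phi_{r,1}$ gives Rawlings's pair $(r\mathrm{des},r\mathrm{maj})$ [16]. A statistic equidistributed with $r\mathrm{des}$ is *$r$-Eulerian*. A pair equidistributed with $(r\mathrm{des},r\mathrm{maj})$ is *$r$-Euler–Mahonian*.

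Following [9], let $g\mathrm{exc}_\ell(w)=\#\{i:w_i\ge x_i+g,\ x_i\ge\ell\}$. With $P=\{i:w_i\ge x_i+g,\ w_i\ge h\}$, let

$$g\mathrm{den}_h(w)=\sum_{i\in P}\bigl(i+\#\{j:w_i-g<x_j<w_i\}\bigr)+\mathrm{imv}(w|_P)+\mathrm{inv}(w|_{[n]\setminus P}).$$

Here $\mathrm{imv}$ counts weak inversions. On $\mathfrak S_n$ these are the statistics of [14]. Parameters equal to $1$ are omitted. Finally, $\mathrm{Rlwmin}(w)$ is the multiset of letters $w_i$ such that $w_i\le w_j$ for all $j>i$.

### 1.2. Previous results

Foata and Zeilberger [3] proved Denert's conjecture that $(\mathrm{exc},\mathrm{den})\sim(\mathrm{des},\mathrm{maj})$ on $\mathfrak S_n$. Han [6] extended it to words. After the work in [13, 7, 10], the strongest results I know are the following.

* **Liu [14].** On $\mathfrak S_n$, the pair $(g\mathrm{exc}_\ell,g\mathrm{den}_h)$ is $(g+\ell-1)$-Euler–Mahonian for $h\le g+\ell$.
* **Huang, Wen and Yan [9]**, extending [8]. On every $\mathfrak S_M$, we have $(g\mathrm{exc}_\ell,g\mathrm{den}_h)\sim(g\mathrm{des}_\ell,g\mathrm{maj}_\ell)$ for $h\le g+\ell$. If $m_1=\dots=m_k$, these pairs are $(g+\ell-1)$-Euler–Mahonian.
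* **Liu [15].** On every $\mathfrak S_M$, we have $(r\mathrm{exc},r\mathrm{den},\mathrm{Rlwmin})\sim(r\mathrm{des},r\mathrm{maj},\mathrm{Rlwmin})$.
* **Li and Zheng [12].** On $\mathfrak S_n$, they classified the distributions of the descent-type pairs $(\mathrm{des}^\phi,\mathrm{maj}^\phi)$, where $\mathrm{maj}^\phi$ comes from Kasraoui [11]. They identified these distributions with $q$-hit polynomials of Garsia and Remmel [4].

On the excedance side, these results are sufficient conditions within one parametrized family.

### 1.3. New results

Call $X:\mathfrak S_M\to\mathbb Z$ **additive** if $X(w)=\sum_{i}f_i(w_i)$ for some functions $f_i:[k]\to\mathbb R$. An example is the number of $i$ such that $(i,w_i)$ lies in an arbitrary fixed set of cells.

A *suffix* is a possibly empty word $s$ that ends some member of $\mathfrak S_M$. Write $M-s$ for the remaining multiset. Call $D:\mathfrak S_M\to\mathbb Z$ **hereditarily Mahonian** if there are integers $d(s)$, with $d(\emptyset)=0$, such that

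$$\sum_{w'\in\mathfrak S_{M-s}}q^{D(w's)}=q^{d(s)}Q(M-s)\quad\text{for every suffix }s.\tag{1}$$

We show in Section 2 that $\mathrm{inv}$, every $\mathrm{maj}^\phi$ and every $g\mathrm{den}_h$ have this property. We also show that (1) is equivalent to the existence of total orders $\prec_s$ on $[k]$ with

$$D(w)=\#\{i<j:\ w_i\succ_{w_{j+1}\cdots w_n}w_j\}.\tag{2}$$

The pairs $(i,j)$ counted in (2) are the *$D$-inversions* of $w$. Let $w^{ij}$ be $w$ with the letters in positions $i$ and $j$ exchanged.

**Theorem 1.** *Let $X$ be additive and $D$ hereditarily Mahonian. Then*
$$\operatorname{Cov}(X,D)\le\tfrac n2\operatorname{Var}X,$$
*and the following are equivalent.*

(a) *Equality holds.*

(b) *$X(w)-X(w^{ij})\in\{0,1\}$ for every $w$ and every $D$-inversion $(i,j)$ of $w$.*

(c) *There are integers $\gamma$ and $0\le b_1\le\dots\le b_n\le n$ such that*
$$\frac{\sum_w t^{X(w)-\gamma}q^{D(w)}}{(t;q)_{n+1}}=\sum_{z\ge0}t^z\,\frac{\prod_{p=1}^n[z+p-b_p]_q}{\prod_v[m_v]_q!}.\tag{3}$$

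(d) *$(X,D)\sim(X,\,N+nX-D)$ for some integer $N$.*

We call $X$ and $D$ **compatible** when these conditions hold.

**Corollary 2.** *Let $X$ and $D$ be as in Theorem 1, and let $\phi$ be a threshold map. Then $(X,D)\sim(\mathrm{des}^\phi,\mathrm{maj}^\phi)$ if and only if $X\sim\mathrm{des}^\phi$ and $X,D$ are compatible. In particular, $(X,D)$ is $r$-Euler–Mahonian if and only if $X$ is $r$-Eulerian and $\operatorname{Cov}(X,D)=\frac n2\operatorname{Var}X$.*

For $\alpha\in[k]$, let $\prec^\alpha$ be the order $\alpha+1\prec\dots\prec k\prec1\prec\dots\prec\alpha$. For arbitrary *threshold words* $a,c\in[k]^n$, put

$$\mathrm{exc}^c(w)=\#\{i:w_i>c_i\},\qquad \mathrm{den}^a(w)=\#\{i<j:w_i\succ^{a_j}w_j\}.$$

The second is Han's cyclic-interval form of Denert's statistic [6, 2], with an arbitrary top row. We have

$$g\mathrm{exc}_\ell=\mathrm{exc}^c,\quad g\mathrm{den}_h=\mathrm{den}^a\qquad\text{for}\quad c_i=\phi_{g,\ell}(x_i),\quad a_i=\min\bigl(k,\max(x_i+g-1,h-1)\bigr).\tag{4}$$

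The first identity is immediate, and the second is Lemma 8.

**Theorem 3.** *Let $a\in[k]^n$. Then $\mathrm{exc}^c$ is compatible with $\mathrm{den}^a$ if and only if*
$$c=(\underbrace{\zeta,\dots,\zeta}_{L},a_{L+1},\dots,a_n)\quad\text{for some }\zeta\in[k],\ L\in[n].\tag{5}$$
*In that case (3) holds with $\gamma=0$ and $b_p=\#\{i:c_i<x_p\}$. Every additive statistic compatible with $\mathrm{den}^a$ differs by a constant from one of these $\mathrm{exc}^c$.*

**Theorem 4.** *Let $\phi$ be a threshold map. Let $c$ be any rearrangement of $\phi(x_1),\dots,\phi(x_n)$, and let $a$ satisfy (5). There is an explicit bijection of $\mathfrak S_M$ carrying $(\mathrm{exc}^c,\mathrm{den}^a)$ to $(\mathrm{des}^\phi,\mathrm{maj}^\phi)$. If $a_i\ge x_i$ and $c_i\ge x_i$ for all $i$, it preserves $\mathrm{Rlwmin}$.*

The next theorem contains the first three results of Section 1.2 and adds the converse.

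**Theorem 5.** *Let $g,\ell,h\ge1$. On $\mathfrak S_M$, we have $(g\mathrm{exc}_\ell,g\mathrm{den}_h)\sim(g\mathrm{des}_\ell,g\mathrm{maj}_\ell)$ if and only if*
$$\min(h,k+1)\le g+\max(\ell,2).\tag{6}$$
*If (6) fails, the pair is not $r$-Euler–Mahonian for any $r$. If (6) holds, then*
$$(g\mathrm{exc}_\ell,g\mathrm{den}_h,\mathrm{Rlwmin})\sim(g\mathrm{des}_\ell,g\mathrm{maj}_\ell,\mathrm{Rlwmin}).$$
*If moreover $r=g+\ell-1$ and $m_v=m_{v+\ell-1}$ for $1\le v\le k-r$, then these triples are equidistributed with $(r\mathrm{des},r\mathrm{maj},\mathrm{Rlwmin})$.*

The arXiv version of [14] remarks, on the basis of small examples, that the bound $h\le g+\ell$ is tight. Theorem 5 proves this for $\ell\ge2$ and $k\ge g+\ell$. For $\ell=1$, the correct bound is $g+2$.

Finally, for $\sigma\in\mathfrak S_n$ define
$$\mathrm{exc}^*_r(\sigma)=\#\{i>r:\ \sigma_i>i\text{ or }\sigma_i=1\}.$$
Then $\mathrm{exc}_1^*=\mathrm{exc}$. For $2\le r<n$, the statistics $\mathrm{exc}^*_r$ and $\mathrm{exc}_r$ differ, for instance at the transposition $(r\ \,r+1)$.

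**Theorem 6.** *Let $1\le r\le n-2$ and $g,h\ge1$, and let $X$ be any additive statistic on $\mathfrak S_n$. Then $(X,g\mathrm{den}_h)$ is $r$-Euler–Mahonian if and only if*

(i) *$g\le r$, $h\le\max(r+1,g+2)$ and $X=g\mathrm{exc}_{r-g+1}$; or*

(ii) *$g=1$, $h\le r+2$ and $X=\mathrm{exc}^*_r$.*

Thus, for $n\ge3$, $\mathrm{exc}$ is the only additive Eulerian partner of $\mathrm{den}$. For $2\le r\le n-2$, $\mathrm{den}$ has exactly two additive $r$-Eulerian partners: Liu's $\mathrm{exc}_r$ and the new $\mathrm{exc}_r^*$.

**Sources of ideas.** Up to normalization, the right side of (3) is the Garsia–Remmel series [4]. Dworkin [1] and Haglund [5] found particular statistics realizing $q$-hit polynomials and proved the symmetry of their coefficients. What is new here is the inequality, and the determination of all pairs in our class that have such a distribution. The variance computation in Section 3.1 is the standard random-transposition calculation from Stein's method. Section 5 adapts Han's commutation and fundamental transformation [6, 2].

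## 2. Hereditarily Mahonian statistics

**Lemma 7.** *A statistic is hereditarily Mahonian if and only if it has the form (2).*

*Proof.* For a suffix $s$ of length $n$, equation (1) says $d(s)=D(s)$. Now let $M'=M-s$ have size $j\ge1$ and multiplicities $m'_v$. For each letter $v$ of $M'$ we have $Q(M'-v)=Q(M')[m'_v]_q/[j]_q$. So, given (1) for all the suffixes $vs$, equation (1) for $s$ is equivalent to
$$\sum_{v:\,m'_v>0}q^{d(vs)-d(s)}[m'_v]_q=[j]_q .$$
This says that the integer intervals of size $m'_v$ starting at $d(vs)-d(s)$ tile $\{0,\dots,j-1\}$. Equivalently, for some total order $\prec_s$,
$$d(vs)-d(s)=\sum_{u\succ_s v}m'_u .$$
Summing this over the suffixes of $w$ gives (2). Conversely, given (2), define $d$ by the last equation and $d(\emptyset)=0$. Then (1) follows by downward induction on the length of $s$. ∎

In particular every $\mathrm{den}^a$ is hereditarily Mahonian, including $\mathrm{inv}=\mathrm{den}^{(k,\dots,k)}$.

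Put $\theta_\alpha(v)=\chi(v>\alpha)$. Checking on which side of $\alpha$ the letters $u$ and $v$ lie gives
$$\chi(u\succ^\alpha v)=\chi(u>v)+\theta_\alpha(v)-\theta_\alpha(u).\tag{7}$$
Therefore
$$\mathrm{den}^a(w)=\mathrm{inv}(w)+\sum_{j:\,w_j>a_j}(j-1)-\#\{i<j:w_i>a_j\}.\tag{8}$$

Take $a=(\phi(w_2),\dots,\phi(w_n),k)$. Adding $\mathrm{des}^\phi(w)$ to both the sum and the count in (8) gives
$$\mathrm{den}^a(w)=\mathrm{inv}(w)+\sum_{j:\,w_j>\phi(w_{j+1})}j-\#\{i<j:w_i>\phi(w_j)\}.$$
Since $\phi(v)\ge v$, it follows that
$$(\mathrm{exc}^a(w),\mathrm{den}^a(w))=(\mathrm{des}^\phi(w),\mathrm{maj}^\phi(w))\quad\text{for }a=(\phi(w_2),\dots,\phi(w_n),k).\tag{9}$$
Here $a_j$ depends only on the letters after position $j$. So $\mathrm{maj}^\phi$ also has the form (2).

**Lemma 8.** *For $a$ as in (4), $\mathrm{den}^a=g\mathrm{den}_h$.*

*Proof.* The word $a$ is weakly increasing, and $P=\{i:w_i>a_i\}$. Put $b(v)=\#\{j:a_j<v\}$ and $\lambda(v)=\#\{j:x_j<v\}$. The number of $j>i$ with $a_j<w_i$ is $b(w_i)-i$ if $i\in P$, and $0$ otherwise. By (8),
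$$\mathrm{den}^a(w)=\mathrm{inv}(w)+\sum_{i\in P}\bigl(2i-1-b(w_i)\bigr).$$

If $j<i$, $w_j\ge w_i$ and $i\in P$, then $j\in P$. Hence the inversions whose left position is outside $P$ are exactly those of $w|_{[n]\setminus P}$. Also
$$\#\{j>i:w_j<w_i\}=\lambda(w_i)-(i-1)+\#\{j<i:w_j\ge w_i\},$$
and the last term sums over $i\in P$ to $\mathrm{imv}(w|_P)$. Combining these facts,
$$\mathrm{den}^a(w)=\sum_{i\in P}\bigl(i+\lambda(w_i)-b(w_i)\bigr)+\mathrm{imv}(w|_P)+\mathrm{inv}(w|_{[n]\setminus P}).$$
For a letter $v\ge h$ we have $b(v)=\#\{j:x_j\le v-g\}$. Thus $\lambda(v)-b(v)=\#\{j:v-g<x_j<v\}$, as required. ∎

## 3. Proof of Theorem 1

### 3.1. The inequality, and (a) ⇔ (b)

For $i<j$ put
$$\Delta_{ij}(w)=X(w)-X(w^{ij})=(f_i-f_j)(w_i)-(f_i-f_j)(w_j).\tag{10}$$
Let $I_{ij}(w)$ indicate that $(i,j)$ is a $D$-inversion of $w$, and put $\varepsilon_{ij}(w)=I_{ij}(w)-I_{ij}(w^{ij})$. The involution $w\mapsto w^{ij}$ preserves the uniform measure and changes the signs of $\Delta_{ij}$ and $\varepsilon_{ij}$. So both have mean $0$.

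This involution fixes $w_{j+1}\cdots w_n$. By (2), $I_{ij}(w)+I_{ij}(w^{ij})=\chi(w_i\ne w_j)$. Since $\sum_{i<j}\chi(w_i\neq w_j)$ is constant on $\mathfrak S_M$, we get $D-\mathbb ED=\frac12\sum_{i<j}\varepsilon_{ij}$. Hence
$$\operatorname{Cov}(X,D)=\frac12\sum_{i<j}\mathbb E[X\varepsilon_{ij}]=\frac14\sum_{i<j}\mathbb E[\Delta_{ij}\varepsilon_{ij}]=\frac12\sum_{i<j}\mathbb E[I_{ij}\Delta_{ij}].$$

By (10), $\sum_{i<j}\Delta_{ij}(w)=nX(w)-\sum_{i,j=1}^nf_i(w_j)$. The double sum is constant and the left side has mean $0$, so $\sum_{i<j}\Delta_{ij}=n(X-\mathbb EX)$. As $\Delta_{ij}=0$ when $w_i=w_j$,
$$n\operatorname{Var}X=\sum_{i<j}\mathbb E[X\Delta_{ij}]=\frac12\sum_{i<j}\mathbb E[\Delta_{ij}^2]=\sum_{i<j}\mathbb E[I_{ij}\Delta_{ij}^2].$$
Therefore
$$\frac n2\operatorname{Var}X-\operatorname{Cov}(X,D)=\frac12\sum_{i<j}\mathbb E\bigl[I_{ij}\,\Delta_{ij}(\Delta_{ij}-1)\bigr].$$
For an integer $\Delta$ we have $\Delta(\Delta-1)\ge0$, with equality exactly when $\Delta\in\{0,1\}$. This proves the inequality and (a) ⇔ (b).

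### 3.2. (b) ⇒ (c)

Call sets $A_1,\dots,A_n\subseteq[k]$ *nested* if any two are comparable by inclusion. Put $X_A(w)=\#\{i:w_i\in A_i\}$.

**Lemma 9.** *If (b) holds, then $X=\gamma+X_A$ for some integer $\gamma$ and some nested sets $A_1,\dots,A_n$.*

*Proof.* If $w_i\ne w_j$, then $(i,j)$ is a $D$-inversion of $w$ or of $w^{ij}$. So $\Delta_{ij}\in\{0,\pm1\}$ always. Any two distinct letters can be placed in any two distinct positions. By (10), any two values of $f_i-f_j$ therefore differ by $0$ or $\pm1$.

In particular, $f_i-f_n$ is a constant plus the indicator $\mathbf 1_{A_i}$ of some set $A_i$. Since $\sum_if_n(w_i)$ is constant, so is $X-X_A$. If $A_i$ and $A_j$ were incomparable, two values of $f_i-f_j$ would differ by $2$. ∎

**Proposition 10.** *Let $A_1,\dots,A_n$ be nested. Let $D$ be hereditarily Mahonian, and suppose that $(X_A,D)$ satisfies (b). Put $b(v)=\#\{i:v\in A_i\}$, and let $b_1\le\dots\le b_n$ be the numbers $b(x_1),\dots,b(x_n)$ in sorted order. Then for all $z\in\mathbb Z$,*
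$$\sum_{w\in\mathfrak S_M}q^{D(w)}\binom{z+n-X_A(w)}{n}_q=\frac{\prod_{p=1}^n[z+p-b_p]_q}{\prod_v[m_v]_q!}.\tag{11}$$

*Proof.* Denote the left side by $W(z)$ and the right side by $G(z)$. We use induction on $n$. For $n=0$ both sides equal $1$.

*Step 1: reduction to $A_n=\emptyset$.* Put $B=A_n$, $\beta=\sum_{v\in B}m_v$ and $\nu=\#\{i:A_i\subsetneq B\}$. Define
$$A_i'=\begin{cases}A_i\setminus B&\text{if }A_i\supseteq B,\\ A_i\cup([k]\setminus B)&\text{if }A_i\subsetneq B.\end{cases}$$
These sets are nested, $A'_n=\emptyset$, and $\mathbf 1_{A_i'}=\mathbf 1_{A_i}-\mathbf 1_B+\chi(A_i\subsetneq B)$. Thus
$$X_{A'}=X_A-\beta+\nu,\qquad b'(v)=b(v)-n\chi(v\in B)+\nu,$$
and $(X_{A'},D)$ satisfies (b).

For $v\in B$ we have $b(v)\ge n-\nu$ and $b'(v)\le\nu$. For $v\notin B$ we have $b(v)\le n-\nu$ and $b'(v)\ge\nu$. So the new sorted values are
$$b'_p=b_{p+n-\beta}-n+\nu\quad(p\le\beta),\qquad b'_p=b_{p-\beta}+\nu\quad(p>\beta).$$
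Hence the multiset $\{p-b'_p\}$ is the multiset $\{p-b_p\}$ shifted by $\beta-\nu$. Passing from $A$ to $A'$ therefore replaces $z$ by $z+\beta-\nu$ on both sides of (11). We may assume $A_n=\emptyset$.

*Step 2: a recurrence.* Let $u\succ_\emptyset v$ and $i<n$. Applying (b) to a word with $w_i=u$ and $w_n=v$ gives $\mathbf 1_{A_i}(u)\ge\mathbf 1_{A_i}(v)$. So $b(v)$ is weakly increasing along $\prec_\emptyset$.

The proposition is invariant under renaming letters, so assume that $\prec_\emptyset$ is the natural order. With $y_v=z+m_1+\dots+m_v-b(v)$, we then have
$$G(z)=\prod_v\binom{y_v}{m_v}_q .$$

Fix a letter $v$, and consider the statistic $w'\mapsto D(w'v)-\sum_{u>v}m_u$ on $\mathfrak S_{M-v}$. It has the form (2), and it satisfies (b) with the sets $A_1,\dots,A_{n-1}$. These sets give the same function $b$. If $m_v=1$, we drop $v$ from the alphabet.

Use the $q$-Pascal rule $\binom ym_q-q^m\binom{y-1}m_q=\binom{y-1}{m-1}_q$, split the sum by the last letter, and apply the induction hypothesis:
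$$\begin{aligned}W(z)-q^nW(z-1)&=\sum_wq^{D(w)}\binom{z+n-1-X_A(w)}{n-1}_q\\&=\sum_{v=1}^k\ \prod_{u<v}\binom{y_u}{m_u}_q\cdot\binom{y_v-1}{m_v-1}_q\cdot\prod_{u>v}q^{m_u}\binom{y_u-1}{m_u}_q .\end{aligned}$$
Now apply the $q$-Pascal rule to the middle factor. The sum telescopes to $G(z)-q^nG(z-1)$. So it suffices to prove $W(-1)=G(-1)$.

*Step 3: the initial value.* Since $0\le X_A\le n-1$, every term of $W(-1)$ vanishes. The integer $p-1-b_p$ is at most $0$ for $p=1$. It is at least $0$ for $p=n$, because $b_n\le n-1$. It increases by at most $1$ at each step, so it vanishes for some $p$. Hence $G(-1)=0$ too. ∎

For $0\le e\le n$, the $q$-binomial theorem gives
$$\sum_{z\ge0}t^z\binom{z+n-e}{n}_q=\frac{t^e}{(t;q)_{n+1}}.\tag{12}$$
Multiply (11) by $t^z$ and sum over $z\ge0$. Together with Lemma 9, this proves (b) ⇒ (c).

### 3.3. (c) ⇒ (d) ⇒ (a)

Substitute $(t,q)\mapsto(tq^n,q^{-1})$ in (3). The product $(t;q)_{n+1}$ is unchanged. Since $[y]_{1/q}=q^{1-y}[y]_q$, every term on the right is multiplied by one and the same power of $q$. Thus $\sum_wt^{X(w)}q^{nX(w)-D(w)}$ is a power of $q$ times $\sum_wt^{X(w)}q^{D(w)}$. This is (d).

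Finally, (d) gives $\operatorname{Cov}(X,D)=n\operatorname{Var}X-\operatorname{Cov}(X,D)$, which is (a). Theorem 1 is proved. ∎

### 3.4. Uniqueness of the joint distribution

For a compatible pair, take $\gamma$ and $b_p$ from Lemma 9 and Proposition 10. Let $\mathcal E$ be the multiset $\{p-b_p-\gamma:p\in[n]\}$.

**Lemma 11.** *If $(X,D)$ and $(X',D')$ are compatible pairs on $\mathfrak S_M$ and $X\sim X'$, then $\mathcal E=\mathcal E'$ and $(X,D)\sim(X',D')$.*

*Proof.* By (11), for all $z\in\mathbb Z$,
$$\sum_wq^{D(w)}\binom{z+n-X(w)}n_q=\frac{\prod_{e\in\mathcal E}[z+e]_q}{\prod_v[m_v]_q!}.$$
At $q=1$, the left side is a polynomial in $z$ that depends only on the distribution of $X$. Its roots determine $\mathcal E$, so $\mathcal E=\mathcal E'$. Hence the left sides for the two pairs agree for all $q$. Both $X$ and $X'$ take values in $[\gamma,\gamma+n]$. Multiply by $t^z$, sum over $z\ge\gamma$, and use (12). ∎

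## 4. Proof of Theorem 3

For functions on $[k]$, write $f\equiv f'$ if $f-f'$ is constant. Modulo constants, $\theta_1,\dots,\theta_{k-1}$ are linearly independent and $\theta_k=0$. So the $\theta_\alpha$ are affinely independent, and
$$\theta_\alpha-\theta_\beta\equiv\theta_{\alpha'}-\theta_{\beta'}\ \text{ and }\ \alpha\ne\beta\quad\Longrightarrow\quad\alpha=\alpha',\ \beta=\beta'.\tag{13}$$

Let $X(w)=\sum_if_i(w_i)$. By (b) and (10), $X$ is compatible with $\mathrm{den}^a$ exactly when, for all $i<j$, the function $f_i-f_j$ is a constant plus the indicator of a proper, possibly empty, upper set of $\prec^{a_j}$. The $k$ such upper sets have indicators $\theta_\zeta-\theta_{a_j}+\chi(\zeta>a_j)$, for $\zeta\in[k]$. So compatibility means that
$$\text{for all }i<j\text{ there is }\zeta_{ij}\in[k]\text{ with }f_i-f_j\equiv\theta_{\zeta_{ij}}-\theta_{a_j}.\tag{14}$$

First take $X=\mathrm{exc}^c$, so that $f_i=\theta_{c_i}$. By (13), condition (14) says that $c_i=c_j$ or $c_j=a_j$, for all $i<j$. Let $L$ be the length of the initial constant run of $c$. There is an $i<j$ with $c_i\ne c_j$ exactly when $j>L$. So (14) is equivalent to (5). The stated values of $\gamma$ and $b_p$ come from Proposition 10 with $A_i=\{c_i+1,\dots,k\}$.

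Now let $X$ be any additive statistic satisfying (14). Let $L$ be maximal with $f_1\equiv\dots\equiv f_L$. If $L=n$, then $X$ is constant, as is $\mathrm{exc}^c$ for constant $c$.

Otherwise put $\zeta=\zeta_{1,L+1}$. Since $f_1\not\equiv f_{L+1}$, we have $\zeta\ne a_{L+1}$. For $j>L+1$,
$$\theta_\zeta-\theta_{a_{L+1}}\equiv(f_1-f_j)-(f_{L+1}-f_j)\equiv\theta_{\zeta_{1j}}-\theta_{\zeta_{L+1,j}},$$
so $\zeta_{1j}=\zeta$ by (13). With $c$ as in (5), we get $f_j\equiv(f_1-\theta_\zeta)+\theta_{c_j}$ for every $j$. The sum $\sum_j(f_1-\theta_\zeta)(w_j)$ is constant on $\mathfrak S_M$. Hence $X-\mathrm{exc}^c$ is constant. ∎

## 5. Proof of Theorem 4

Let $a\in[k]^n$ and $i<n$. Put $\alpha=a_i$, $\beta=a_{i+1}$ and $\delta=\theta_\alpha-\theta_\beta$. The *exchange at $i$* sends $(a,w)$ to $(a',w')$, where $a'$ is $a$ with entries $i$ and $i+1$ swapped, and
$$w'=\begin{cases}w&\text{if }\delta(w_i)=\delta(w_{i+1}),\\ w^{i,i+1}&\text{otherwise.}\end{cases}$$
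This is Han's commutation. For fixed $a$ and $i$, the map $w\mapsto w'$ is an involution of $\mathfrak S_M$. Call the exchange *safe* if
$$\min(\alpha,\beta)\ge\min(x_{i+1},w_{i+2},\dots,w_n).$$

**Lemma 12.** *We have $\mathrm{exc}^{a'}(w')=\mathrm{exc}^a(w)$ and $\mathrm{den}^{a'}(w')=\mathrm{den}^a(w)$. A safe exchange preserves $\mathrm{Rlwmin}$.*

*Proof.* Put $u=w_i$ and $v=w_{i+1}$. In both cases $\theta_\beta(w'_i)+\theta_\alpha(w'_{i+1})=\theta_\alpha(u)+\theta_\beta(v)$. This proves the first equality.

By (7), the same identity shows that for each $p<i$ the joint contribution of the pairs $(p,i)$ and $(p,i+1)$ to $\mathrm{den}$ is unchanged. For $j\notin\{i,i+1\}$, the pairs with right end $j$ contribute an amount depending only on $a_j$, $w_j$ and the multiset of earlier letters. This is also unchanged.

It remains to consider the pair $(i,i+1)$. By (7),
$$\chi(u\succ^\alpha v)-\chi(u\succ^\beta v)=\delta(v)-\delta(u).$$
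If this is $0$, then $w'=w$ and the contribution is unchanged. Otherwise the new contribution is $\chi(v\succ^\alpha u)=1-\chi(u\succ^\alpha v)=\chi(u\succ^\beta v)$, which is the old one.

Suppose that $\mathrm{Rlwmin}$ changes. Then $u\neq v$ and these letters were swapped. Put $y=\max(u,v)$. Since $\delta(u)\ne\delta(v)$, we have $\min(\alpha,\beta)<y$. Only the larger of the two swapped letters can gain or lose the status of a weak right-to-left minimum. This requires $y\le w_j$ for all $j\ge i+2$. Then at least $n-i$ letters are $\ge y$, so $x_{i+1}\ge y$. Hence the exchange is not safe. ∎

We build the bijection in three stages. Claims about safety assume that $a_i,c_i\ge x_i$ for all $i$.

**Stage 1: from $a$ to $c$.** Let $\zeta$ and $L$ be as in (5). Repeat the following $L$ times: overwrite the first threshold by $\zeta$, then move it to position $L$ by exchanges at $1,\dots,L-1$. This turns $a$ into $c$.

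The first threshold plays no role in $\mathrm{den}^a$. By Lemma 12, the resulting bijection of words carries $\mathrm{den}^a$ to $\mathrm{den}^c$. It only permutes the first $L$ letters, so it preserves $\mathrm{exc}^c$. Every exchange is safe, because $\zeta=c_L\ge x_L$ and the original thresholds move only to the left.

**Stage 2: from $c$ to $(\phi(x_1),\dots,\phi(x_n))$.** Sort $c$ by exchanges at adjacent descents, always taking the leftmost one. An exchange with $c_i>c_{i+1}\ge x_{i+1}$ is safe, and it maintains the inequalities $c_j\ge x_j$. The word $(\phi(x_1),\dots,\phi(x_n))$ also satisfies these inequalities and has the same sorted form. Apply the inverse of its sorting procedure.

**Stage 3: from excedances to descents.** For $j\in[n]$, let $y_1\le\dots\le y_j$ be the letters $w_1,\dots,w_j$ in sorted order. Put
$$\tau_j(w)=\bigl(\phi(y_1),\dots,\phi(y_{j-1}),\phi(w_{j+1}),\dots,\phi(w_n),k\bigr).$$
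This word depends only on $w_{j+1}\cdots w_n$. Since $\phi(k)=k$, the threshold word after Stage 2 is $\tau_n$.

For $j=n,\dots,2$, we pass from $\tau_j$ to $\tau_{j-1}$ as follows. Let $p\le j$ be maximal with $y_p=w_j$.

* If $p<j$, move the threshold $\phi(y_p)=\phi(w_j)$ to position $j-1$ by exchanges at $i=p,\dots,j-2$. The exchange at $i$ is safe: its thresholds are $\phi(y_{i+1})\ge y_{i+1}\ge x_{i+1}$ and $\phi(w_j)\ge w_j$, with $j\ge i+2$.
* If $p=j$, keep $w$ and replace the threshold $\phi(y_{j-1})$ in position $j-1$ by $\phi(w_j)$. Both values are at least $\max(w_1,\dots,w_{j-1})$, so neither statistic changes.

This step fixes $w_j\cdots w_n$, and the sequence of exchanges depends only on that suffix. So each step is a bijection of $\mathfrak S_M$. At the end the threshold word is $\tau_1(w)=(\phi(w_2),\dots,\phi(w_n),k)$, and (9) completes the proof. ∎

## 6. Proofs of the remaining results

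**Proof of Corollary 2.** Put $c_i=\phi(x_i)$. The pair $(\mathrm{exc}^c,\mathrm{den}^c)$ is compatible by Theorem 3. It is equidistributed with $(\mathrm{des}^\phi,\mathrm{maj}^\phi)$ by Theorem 4. Necessity follows because condition (a) depends only on the joint distribution. Sufficiency is Lemma 11. ∎

**Proof of Theorem 5.** Take $a$ and $c$ from (4), and put $\ell^*=\max(\ell,2)$. We first show that (5) and (6) are equivalent.

If $k<g+\ell$, then $c$ is constant and both conditions hold. Let $k\ge g+\ell$, so that $\ell^*\le k$. The initial constant run of $c$ consists of the positions with $x_j<\ell^*$. Indeed, the first change in $c$ is from $k$ to $g+\ell-1$ if $\ell\ge2$, and from $g$ to $g+1$ if $\ell=1$. So (5) holds exactly when
$$\min\bigl(k,\max(v+g-1,h-1)\bigr)=\min(k,v+g-1)\quad\text{for }\ell^*\le v\le k.$$
This is equivalent to $\min(k,h-1)\le\ell^*+g-1$, which is (6).

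If (6) fails, the pair is incompatible by Theorem 3. By Corollary 2, it is not equidistributed with any pair $(\mathrm{des}^\phi,\mathrm{maj}^\phi)$. If (6) holds, apply Theorem 4 with $\phi=\phi_{g,\ell}$, noting that $a_i,c_i\ge x_i$.

For the last claim, compare $c$ with $(\phi_{r,1}(x_i))_i$. In both words, the entries below $k$ are the values $v+r-1$ with $1\le v\le k-r$. Their multiplicities are $m_{v+\ell-1}$ and $m_v$, respectively. Under the hypothesis, the two words are rearrangements of each other. So Theorem 4 applies with $\phi=\phi_{r,1}$. ∎

**Proof of Theorem 6.** Here $k=n$ and $x_i=i$. Let $a$ be as in (4). Exponents inside a word denote repetition. For $c\in[n]^n$ put $e_v=v-\#\{i:c_i<v\}$. The threshold word of $r\mathrm{exc}$ has $e_v=\min(v,r)$. By Theorems 3 and 4, the $r$-Euler–Mahonian generating function is
$$(t;q)_{n+1}\sum_{z\ge0}t^z\prod_{v=1}^n[z+\min(v,r)]_q.\tag{15}$$

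*Sufficiency.* Case (i) follows from Theorem 5.

In case (ii), put $c=(1^r,r+1,\dots,n)$, so that $\mathrm{exc}^c=r-1+\mathrm{exc}_r^*$. Since $g=1$ and $h\le r+2$, we have $a_j=j=c_j$ for $j>r$. So (5) holds.

The numbers $e_v$ form the multiset $\{\min(v,r)-(r-1):v\in[n]\}$. Hence the terms of (3) with $0\le z\le r-2$ vanish. Shifting $z$ by $r-1$ shows that the generating function of $(\mathrm{exc}^c,\mathrm{den}^a)$ is $t^{r-1}$ times (15), as required.

*Necessity.* By Corollary 2 and Theorem 3, $X=\gamma+\mathrm{exc}^c$ with $c=(\zeta^L,a_{L+1},\dots,a_n)$. By Lemma 11, the numbers $e_v-\gamma$ are $1,\dots,r-1$, once each, together with $n-r+1$ copies of $r$.

Let $\mu_v$ be the multiplicity of $v$ in $c$. With indices modulo $n$, we have
$$e_{v+1}-e_v=1-\mu_v\le1\quad\text{for every }v.$$
Read cyclically from a minimum, the sequence $e_v-\gamma$ must therefore be $1,2,\dots,r,r,\dots,r$. So, for some $\rho\in[n]$, the word $c$ consists modulo $n$ of $r$ copies of $\rho$ and one copy of each of $\rho-1,\dots,\rho-(n-r)$. When $r=1$ we may take $\rho=n$.

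Thus $c$ has $n-r+1\ge3$ distinct values, and its *tail* $a_{L+1},\dots,a_n$ has at least two. The word $a$ increases by steps of $0$ or $1$ and ends at $n$. So the values of the tail form an interval $[\alpha,n]$ with $\alpha<n$. Since $h-1\le\alpha<n$, the tail contains $n$ exactly $g$ times.

*Case $\rho=n$.* Then $c$ is a rearrangement of $(r,r+1,\dots,n-1,n^r)$.

* If $\zeta=n$, then $L=r-g$ and $c=(n^{r-g},r,\dots,n-1,n^g)$.
* If $\zeta\ne n$, then $g=r$, $L=1$ and $\zeta\notin[\alpha,n]$. So $c=(r,\dots,n-1,n^r)$.

In both cases $g\le r$ and $\mathrm{exc}^c=g\mathrm{exc}_{r-g+1}$. Since $n\ge r+2$, condition (6) becomes $h\le\max(r+1,g+2)$.

*Case $\rho\ne n$.* Then $r\ge2$, so $\rho+1$ does not occur in $c$. Hence $\rho\notin[\alpha,n]$, which forces $\rho=\zeta$ and $L=r$. The cyclic predecessor of $\rho$ lies in $[\alpha,n]$, so $\rho=1$.

Therefore $c=(1^r,r+1,\dots,n)$ and $g=1$. The equality $a_{r+1}=r+1<n$ gives $h\le r+2$. Also $\mathrm{exc}^c-\mathrm{exc}_r^*$ is constant.

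In each case $X$ differs by a constant from the statistic listed in the theorem. Both have minimum $0$, so they are equal. ∎
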